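\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Bilinear restriction estimates for the cone beyond $L^2$]{Sharp bilinear restriction estimates for the cone beyond $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cQ{\mathcal{Q}}
\def\RD{\mathrm{RapDec}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
For every $n\ge4$ we determine, up to endpoints, the $L^p\times L^p\to L^{q/2}$ bilinear restriction estimates for the cone in $\R^n$ with $q>q_n$, where $q_n$ is an explicit exponent below that of Wolff's $L^2$ theorem. In $\R^4$ the range is $q>17/6$.
\end{abstract}

\maketitle

\section{Introduction}

Write points of $\R^n$ as $x=(x',x_n)$ and put $e(a):=e^{2\pi ia}$. The extension operator of the light cone is
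\begin{equation}
Ef(x):=\int_{\R^{n-1}}f(\xi)\,e(x'\cdot\xi+x_n|\xi|)\,d\xi .
\end{equation}
Functions $f_1,f_2$ supported in $\{1\le|\xi|\le2\}$ are called \emph{separated} if
\begin{equation}\label{separated}
\Big|\frac{\xi_1}{|\xi_1|}-\frac{\xi_2}{|\xi_2|}\Big|\gtrsim1\qquad\text{whenever }\xi_j\in\mathrm{supp}(f_j).
\end{equation}
The bilinear restriction problem for the cone goes back to Bourgain \cite{Bo} and to Tao and Vargas \cite{TV}. It asks for which $p,q$ the estimate
\begin{equation}\label{bilinear}
\||Ef_1Ef_2|^{1/2}\|_{L^q(\R^n)}\le C_{p,q}\big(\|f_1\|_p\|f_2\|_p\big)^{1/2}
\end{equation}
holds for all separated $f_1,f_2$. The answer is known for $n=3$, and for $p\le2$ in all dimensions. To our knowledge, no sharp estimate with $p>2$ was known for any $n\ge4$.

Set
\begin{equation}
q_n:=2+\frac{4(3n-7)}{(n-1)(5n-12)} .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
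Let $n\ge4$. If
\begin{equation}\label{range}
q>q_n,\qquad \frac{n+2}{q}+\frac np<n,\qquad\text{and}\qquad\frac{n+2}{q}+\frac{n-3}{p}<n-\frac32,
\end{equation}
then \eqref{bilinear} holds for all separated $f_1,f_2$. The constant depends only on $n,p,q$ and the constant in \eqref{separated}.
\end{thm}

Apart from the case of equality, the last two conditions cannot be relaxed.

\begin{thm}\label{necessary}
Let $n\ge3$ and $q<\infty$. If \eqref{bilinear} holds for all separated $f_1,f_2$, then
\begin{equation}\label{nec}
q\ge\frac{2(2n-1)}{2n-3},\qquad \frac{n+2}{q}+\frac np\le n,\qquad\text{and}\qquad\frac{n+2}{q}+\frac{n-3}{p}\le n-\frac32 .
\end{equation}
\end{thm}

The problem is thus settled, up to the boundary, for $q>q_n$. We fall short of the whole problem: we do not know whether the conditions \eqref{nec} suffice, up to the boundary, in the remaining strip $\frac{2(2n-1)}{2n-3}\le q\le q_n$. In $\R^4$ this strip is $2.8\le q\le 2.833\ldots$.

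Let us recall what was known. Wolff \cite{Wo01} proved \eqref{bilinear} for $p=2$ and $q>2(n+2)/n$, and Tao \cite{Ta01} obtained the endpoint. For $n=3$, Tao and Vargas \cite{TV} showed that this exponent cannot be lowered even when $p=\infty$. By H\"older's inequality, \eqref{bilinear} also holds in the range of the linear cone restriction conjecture, whose extreme point is $p=q=2(n-1)/(n-2)$. That conjecture was proved for $n=3,4,5$ by Barcel\'o \cite{Ba}, Wolff \cite{Wo01}, and Ou and Wang \cite{OW}. By slicing \cite{Ni}, it follows in every dimension from the recent restriction theorem for the sphere \cite{OA2,Ch}.

For the paraboloid, the range conjectured by Tao, Vargas and Vega \cite{TVV} is spanned by the linear range and the $L^2$ bilinear range. The cone behaves differently. In the linear range the quantity $\frac{n+2}q+\frac{n-3}p$ is at most $n-\frac32-\frac1{2n-2}$. So the convex hull of the results above touches the last line in \eqref{nec} only at Wolff's point, whereas Theorem \ref{main} reaches a whole segment of that line in every dimension. For $n=4,5,6$ it also gives values of $q$ that were not available for any $p$:
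\begin{center}
\begin{tabular}{c|cccc}
$n$ & Wolff & linear threshold & $q_n$ & lower bound in \eqref{nec}\\ \hline
$4$ & $3$ & $3$ & $17/6$ & $14/5$\\
$5$ & $14/5$ & $8/3$ & $34/13$ & $18/7$\\
$6$ & $8/3$ & $5/2$ & $112/45$ & $22/9$
\end{tabular}
\end{center}

Theorem \ref{main} uses the Kakeya maximal theorem in $\R^{n-1}$, which comes from the 2026 preprints \cite{OA1,OA2}. Without it, our argument still shows that the obstruction of Tao and Vargas disappears in four dimensions.

\begin{thm}\label{classical}
Let $n=4$. Then \eqref{bilinear} holds for $p\ge26/9$ and $q>26/9$. The proof does not rely on \cite{OA1,OA2}.
\end{thm}

One step of the proof parallels an idea of Oh \cite{Oh}, who went beyond $L^2$ for the paraboloid in $\R^3$. His difficulty was that induction on scales yields geometric information about only one of the two functions. He therefore sorted the tubes of the other function by the length $l$ that they spend in the set under study. A small $l$ improves the $L^2$ estimate by the factor $l/R$, a large $l$ limits the number of directions, and the two effects can be balanced.

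We meet the same difficulty and use a similar balance. Our set is a union of $R^{1/2}$-cubes of constant multiplicity, where Oh has the neighborhood of a variety. Our information about the first function is a two-ends condition, where he has tangency. The $L^2$ estimate for the second function costs a power $l^{\sigma}$. We recover $l^{-\sigma}$ from a hairbrush count, which is efficient for short tubes, and from the Kakeya maximal theorem, which is efficient for long ones. To bring these counts into play we need one more step, because the wave packets of the cone are thin planks and not tubes. Lemma \ref{key} takes this step. It combines refined decoupling for one function with an energy estimate for the other function on the hyperplanes that carry the planks of the first.

Several other ingredients are borrowed. The two-ends induction, and the use of transversality between a light cone and a tube, are due to Wolff \cite{Wo01} and Tao \cite{Ta03}. The hairbrush goes back to \cite{Wo95}. Refined decoupling is from \cite{GIOW}, and from Harris \cite{Ha} for the cone. Wang and Wu \cite{WW} combined it with two-ends estimates, and Gan, He, Li and Wu \cite{GHLW} did so for the wave equation, also with a hairbrush count. Their paper on local smoothing is the closest to ours in technique. The examples behind Theorem \ref{necessary} extend those of \cite{TVV,TV}.

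\subsection{Notation}
After cutting the annulus into finitely many sectors, we may assume that $f_j$ is supported in a fixed closed sector $\Omega_j$, and that $\Omega_1,\Omega_2$ are at positive angular distance. Fix $c>0$ so small that their $2c$-neighborhoods lie in $\{1/2\le|\xi|\le3\}$ and are still at positive angular distance. Let $\Omega_j^R$ be the $cR^{-1/4}$-neighborhood of $\Omega_j$.

We always write $\rho:=R^{1/2}$, and we set
\begin{equation}
M_R(f):=\sup_{\omega\in S^{n-2}}\Big(\rho^{n-2}\int_{|\xi/|\xi|-\omega|\le1/\rho}|f|^2\Big)^{1/2}.
\end{equation}
For $1\le r\le R$ and the functions we consider,
\begin{equation}\label{monotone}
\|f\|_2\lesssim M_r(f)\lesssim M_R(f)\lesssim\|f\|_\infty .
\end{equation}
The Minkowski form is $\langle x,y\rangle:=x_ny_n-x'\cdot y'$.

There are two small parameters $0<\delta\ll\epsilon$. Constants in $\lesssim$ and $\simeq$ may depend on $n,\Omega_1,\Omega_2,\epsilon,\delta$, but never on $R$ or on the functions. We write $A\lessapprox B$ if $A\lesssim R^{C\delta}B$ with $C$ depending only on $n$. A quantity is $\RD(R)$ if it is $O_\beta(R^{-\beta})$ for every $\beta$.

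\section{Preliminaries}\label{prelim}

Let $R$ be large and let $\Lambda$ be a maximal $\rho^{-1}$-separated subset of $S^{n-2}$. For $\theta\in\Lambda$ and $y\in\rho\Z^{n-1}$ define the tube
\begin{equation}
T_{\theta,y}:=\{x\in\R^n:|x'+x_n\theta-y|\le R^{1/2+\delta}\}.
\end{equation}
Let $\T(\theta)$ be the set of tubes with a given $\theta$, and let $\T:=\bigcup_\theta\T(\theta)$.

\begin{lem}[Wave packet decomposition]\label{wpd}
Let $f\in L^2$ be supported in $\Omega_j^R$. There are functions $f_T$ and weights $w(T)\ge0$ such that $f=\sum_{T\in\T}f_T$ and the following hold.
\begin{enumerate}
\item If $T\in\T(\theta)$, then $f_T$ is supported in the $\rho^{-1}$-neighborhood of the set $\{\xi\in\mathrm{supp}(f):|\xi/|\xi|-\theta|\le\rho^{-1}\}$. If this set is empty, then $w(T)=0$.
\item $\|\sum_{T\in\T'}f_T\|_2^2\lesssim\sum_{T\in\T'}w(T)$ for every $\T'\subset\T$.
\item $\sum_{T\in\T}w(T)\lesssim\|f\|_2^2$, and $\sum_{T\in\T(\theta)}w(T)\lesssim\rho^{-(n-2)}M_R(f)^2$.
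\item For $T=T_{\theta,y}$ and every $\beta>0$,
\[
|Ef_T(x)|\lesssim_\beta R^n\Big(1+\frac{|x'+x_n\theta-y|}{\rho+|x_n|/\rho}\Big)^{-\beta}\|f\|_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $f=\sum_\theta f_\theta$ by assigning each $\xi$ to a point of $\Lambda$ nearest to $\xi/|\xi|$. Take a Schwartz function $\eta$ on $\R^{n-1}$ whose Fourier transform is supported in the unit ball and whose integer translates sum to $1$. Put $\eta_y:=\eta((\cdot-y)/\rho)$. For $T=T_{\theta,y}$ let
\[
f_T:=(\eta_y\check f_\theta)^\wedge,\qquad w(T):=\int|\eta_y||\check f_\theta|^2 .
\]
Properties (1) and (3) are immediate. For (2), use the bounded overlap of the supports in $\theta$ and the bound $|\sum_{y\in S}\eta_y|^2\lesssim\sum_{y\in S}|\eta_y|$.

For (4), let $\chi_\theta$ be a bump function adapted to a $1\times\rho^{-1}\times\dots\times\rho^{-1}$ box and equal to $1$ on the support of $f_T$. Then $Ef_T(\cdot,x_n)=E\chi_\theta(\cdot,x_n)*(\eta_y\check f_\theta)$. The phase of $E\chi_\theta$ is $(x'+x_n\theta)\cdot\xi+x_n(|\xi|-\theta\cdot\xi)$. When the box is rescaled to a unit cube, all derivatives of the second term are $O(|x_n|/R)$. Integration by parts gives (4).
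\end{proof}

Let $\cQ$ be the set of lattice cubes of side $\rho$ that meet $B(0,R)$. For $Q\in\cQ$ and $\T'\subset\T$ put
\begin{equation}
m(Q,\T'):=\sum_{T\in\T':\,T\cap Q\neq\emptyset}w(T).
\end{equation}
Let $c_Q$ be the center of $Q$ and let $\psi_Q(x):=\psi((x-c_Q)/\rho)$. Here $\psi$ is a Schwartz function with $|\psi|\ge1$ on $[-1,1]^n$ and with Fourier transform supported in the unit ball.

\begin{lem}[Local energy]\label{energy}
If $g=\sum_{T\in\T'}f_T$ and $Q\in\cQ$, then
\begin{equation}
\sup_Q|Eg|^2+\rho^{-1}\|\psi_QEg\|_2^2\lesssim m(Q,\T')+\RD(R)\|f\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
The part of $g$ formed by the tubes that meet $Q$ has squared $L^2$ norm $O(m(Q,\T'))$. For this part use the Cauchy--Schwarz inequality, and Plancherel's theorem on each hyperplane $x_n=t$. By Lemma \ref{wpd}(4), the extension of the other part is $\RD(R)\|f\|_2$ on $B(c_Q,R^{1/2+\delta/2})$. Outside this ball we use the decay of $\psi_Q$.
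\end{proof}

We quote two theorems. Fix a large constant $C_0$. For $\omega\in S^{n-2}$ and $0<s\le1$ let
\[
\Gamma(\omega,s):=\Big\{\zeta\in\R^n:\tfrac14\le|\zeta'|\le4,\ \big|\tfrac{\zeta'}{|\zeta'|}-\omega\big|\le C_0s,\ \big|\zeta_n-|\zeta'|\big|\le C_0s^2\Big\}.
\]

\begin{thm}[Decoupling, Theorem 1.2 of \cite{BD}]\label{dec}
Let $P:=2n/(n-2)$ and $K\ge1$. Suppose that the points $\omega_i$ are $s/K$-separated and lie in a cap of radius $C_0s$, and that $\widehat{H_i}$ is supported in $\Gamma(\omega_i,s/K)$. Then for every $\epsilon>0$,
\[
\Big\|\sum_iH_i\Big\|_P\lesssim K^\epsilon\Big(\sum_i\|H_i\|_P^2\Big)^{1/2}.
\]
\end{thm}

The case $s=1$ is the theorem of Bourgain and Demeter, and the general case follows by Lorentz rescaling. Next, for a function $h$ on $\R^d$, let $h^*_\eta(\omega)$ be the largest average of $|h|$ over a tube of length $1$ and radius $\eta$ parallel to $\omega$.

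\begin{thm}[Kakeya maximal theorem, \cite{OA1,OA2}]\label{kakeya}
For $d\ge3$, $\epsilon>0$ and $0<\eta<1$,
\[
\|h^*_\eta\|_{L^d(S^{d-1})}\lesssim\eta^{-\epsilon}\|h\|_{L^d(\R^d)}.
\]
\end{thm}

For $d=3$ this is the main theorem of \cite{OA1}. For general $d$, Corollary 9.3 of \cite{OA2} (see also Section 3 of \cite{Ch}) states that the extension operator of $S^{d-1}$ is bounded from $L^s$ to $L^s$ for $s>2d/(d-1)$. It is classical that this implies Theorem \ref{kakeya}; see Chapter 10 of \cite{Wo03}.

\section{A proof of Theorem \ref{main}: induction on scales}

We prove Theorems \ref{main} and \ref{classical} together. Let $n\ge4$ and let $(\sigma,\alpha)$ be one of the pairs
\begin{equation}\label{pairs}
\text{(I)}\quad\Big(\frac{(n-2)(n-3)}{3n-7},\ \frac{2(n-2)}{3n-7}\Big),\qquad\qquad\text{(II)}\quad\Big(\frac{n-3}4,\ 1\Big).
\end{equation}
Until the end of Section \ref{remaining} we put
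\begin{equation}
\gamma:=\frac n2+\sigma,\qquad q:=2+\frac2\gamma,\qquad\kappa:=\frac{\gamma+1-\alpha}{2\gamma},\qquad p:=\frac q{2\kappa}.
\end{equation}
In both cases $0<\sigma\le\frac{n-2}2$, $\kappa\ge\frac12$, and $2\kappa+\alpha/\gamma=q/2$. In case (I) we have $q=q_n$, and the identity $2\sigma=\alpha(n-3)$ gives
\begin{equation}\label{online}
\frac{n+2}q+\frac{n-3}p=n-\frac32 .
\end{equation}
In case (II) with $n=4$ we have $p=q=26/9$. Theorem \ref{kakeya} is used only in case (I).

\begin{prop}\label{local}
For every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{localest}
\int_{B_R}|Ef_1Ef_2|^{q/2}\le C_\epsilon R^\epsilon\prod_{j=1}^2\|f_j\|_2^{2\kappa}M_R(f_j)^{\alpha/\gamma}
\end{equation}
for every ball $B_R$ of radius $R\ge1$ and all $f_j$ supported in $\Omega_j^R$.
\end{prop}

We first deduce the theorems from the proposition. The loss $R^\epsilon$ is removed by Tao's method of sparse balls \cite{Ta99}.

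\begin{lem}\label{sparse}
If $Y$ is a union of $N$ unit cubes and $f_j$ is supported in $\Omega_j$, then for every $\epsilon>0$,
\[
\int_Y|Ef_1Ef_2|^{q/2}\lesssim N^\epsilon\big(\|f_1\|_p\|f_2\|_p\big)^{q/2}.
\]
\end{lem}

\begin{proof}
Let $\|f_j\|_p=1$. For a large constant $C$, the parts of $f_j$ where $|f_j|<N^{-C}$ or $|f_j|>N^C$ have $L^1$ norm $O(N^{-1})$, so they contribute $O(1)$. The rest consists of $O(\log 2N)$ dyadic level sets. Hence we may assume that $\|f_j\|_2^{2\kappa}\|f_j\|_\infty^{\alpha/\gamma}\lesssim1$.

Consider at most $N$ balls $B(z_i,r)$, with $r\ge N$ large and with $r^{2n}$-separated centers. Let $\chi\in C_c^\infty(\R^{n-1})$ equal $1$ on $B(0,10)$. Let $f_{j,i}$ be the Fourier transform of $z\mapsto\chi(z/r)Ef_j(z_i+(z,0))$, restricted to $\Omega_j^r$. Before the restriction, this is a modulation of $f_j$ convolved with an $L^1$-normalized Schwartz bump of width $1/r$. So $\|f_{j,i}\|_\infty\lesssim\|f_j\|_\infty$, and the discarded part is $\RD(r)\|f_j\|_2$ in $L^1$.

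Let $a\in C_c^\infty(\R^{n-1}\setminus\{0\})$ equal $1$ on $\Omega_j^1$. Since $Ea(x)$ decays rapidly where $|x'|\ge2|x_n|$,
\[
Ef_j(z_i+x)=Ef_{j,i}(x)+\RD(r)\|f_j\|_2\qquad\text{for }|x|\le r.
\]
Moreover $\sum_i\|f_{j,i}\|_2^2\lesssim\|f_j\|_2^2$. To see this, let $A$ send $f$ to the tuple of functions $\chi(z/r)E(af)(z_i+(z,0))$. The diagonal blocks of $AA^*$ are bounded by Plancherel's theorem. The other blocks have Hilbert--Schmidt norm $O(r^{n-1-2n})$, because $|E(|a|^2)(x)|\lesssim(1+|x|)^{-1}$. Now apply Proposition \ref{local} to each ball and sum, using $\kappa\ge1/2$. The integral over the union of the balls is $O(r^{\epsilon'})$ for every $\epsilon'>0$.

It remains to cover $Y$ by few such families. Fix an integer $L$, and let $R_0:=100nN$ and $R_{k+1}:=R_k^{4n}$. Let $\nu_k(z)$ be the number of centers of the $N$ cubes within distance $R_k$ of $z$. Each center $z$ satisfies $\nu_{k+1}(z)\le N^{1/L}\nu_k(z)$ for some $k<L$. Among the centers with a given $k$, choose a maximal $3R_k$-separated set $Z_k$, and join two of its points if their distance is at most $R_{k+1}/2$. The balls of radius $R_k$ about the neighbors of $z$ are disjoint and lie in $B(z,R_{k+1})$. Hence, in any subset of $Z_k$, a point minimizing $\nu_k$ has at most $N^{1/L}$ neighbors. So $Z_k$ can be colored with $N^{1/L}+1$ colors, and each color gives a family as above with $r=4R_k$. These families cover $Y$. Take $L$ large and then $\epsilon'$ small.
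\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{classical}]
Let $\|f_j\|_p=1$ and $H:=Ef_1Ef_2$. Then $H$ is bounded and $H=H*\phi$ for a fixed Schwartz function $\phi$. Suppose that $|H|^{1/2}\ge\lambda$ at $N$ points $x_i$ that are $1$-separated, and let $Y$ be the union of the unit cubes centered at them. By H\"older's inequality and Lemma \ref{sparse},
\[
N\lambda^q\lesssim\sum_i\int|H(y)|^{q/2}|\phi(x_i-y)|\,dy\lesssim\sum_{k\in\Z^n}(1+|k|)^{-2n}\int_{Y+k}|H|^{q/2}\lesssim N^\epsilon .
\]
So the set where $|H|^{1/2}\ge\lambda$ has measure $O(\lambda^{-q/(1-\epsilon)})$. This proves \eqref{bilinear} for the pair $(p,\tilde q)$ whenever $\tilde q>q$. The first exponent can be increased by H\"older's inequality. In case (II) we obtain Theorem \ref{classical}.

In case (I) we interpolate with the trivial estimate at $(1,\infty)$ and with Wolff's theorem \cite{Wo01}, which gives $(2,\tilde q)$ for $\tilde q>2(n+2)/n$. By \eqref{online}, the resulting region contains \eqref{range}.
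\end{proof}

From here on we prove Proposition \ref{local}. Fix $\epsilon>0$. By \eqref{monotone} and the bound $|Ef|\lesssim\|f\|_2$, the estimate holds for $R$ below any given threshold once $C_\epsilon\ge1$ is large. So let $R$ be large.

\subsection*{Induction hypothesis:} The estimate \eqref{localest} holds for all radii at most $R/2$.
\medskip

By modulation and homogeneity we may assume that $B_R=B(0,R)$ and $M_R(f_j)=1$. Put $s_j:=\|f_j\|_2^2\lesssim1$. Our goal is the bound $C_\epsilon R^\epsilon(s_1s_2)^\kappa$.

\subsection{Cubes, blocks and related tubes}
Apply Lemma \ref{wpd} to $f_j$. Denote the resulting objects by $f_{j,T}$, $w_j(T)$ and $m_j(Q,\T')$, and abbreviate $m_j(Q):=m_j(Q,\T)$. For a pair $\mu=(\mu_1,\mu_2)$ of dyadic numbers with $R^{-20n}s_j\le\mu_j\lesssim s_j$, let
\begin{equation}
\cQ_\mu:=\{Q\in\cQ:\mu_j\le m_j(Q)<2\mu_j\text{ for }j=1,2\}.
\end{equation}
There are $O(\log^2R)$ such classes. By Lemma \ref{energy}, the cubes that belong to no class contribute $O((s_1s_2)^{q/4})=O((s_1s_2)^\kappa)$, and we discard them.

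Let $r:=R^{1-\delta}$. Group the cubes according to the lattice cube of side $r/n$ that contains their center, and call the groups \emph{blocks}. There are $\lessapprox1$ blocks, and each lies in a ball of radius $r$. Let $d_\mu(T,B)$ be the number of cubes of $\cQ_\mu$ in the block $B$ that meet $T$. For each $T$ and $\mu$ choose a block $B_\mu(T)$ maximizing $d_\mu(T,\cdot)$. We write $T\sim B$ if $\mathrm{dist}(B,B_\mu(T))<r$ for some $\mu$. Each tube is related to $O(\log^2R)$ blocks.

With $f_j^B:=\sum_{T\sim B}f_{j,T}$ we split, on the block $B$,
\begin{equation}\label{split}
Ef_1Ef_2=Ef_1^BEf_2^B+E(f_1-f_1^B)Ef_2+Ef_1^BE(f_2-f_2^B).
\end{equation}

\subsection{The one-end case}
Consider the first term of \eqref{split}. By Lemma \ref{wpd} and \eqref{monotone}, the function $f_j^B$ is supported in $\Omega_j^r$, and
\[
M_r(f_j^B)\lesssim1,\qquad\sum_B\|f_j^B\|_2^2\lesssim s_j\log^2R .
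\]
We apply the induction hypothesis on each block. Since $\kappa\ge1/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{oneend}
\sum_B\int_B|Ef_1^BEf_2^B|^{q/2}\lesssim C_\epsilon R^{\epsilon-\epsilon\delta}(\log R)^{4\kappa}(s_1s_2)^\kappa .
\end{equation}
The other two terms are controlled by the following proposition, and by the same statement with the indices exchanged.

\begin{prop}\label{twoends}
Fix a block $B$ and a class $\cQ_\mu$, and let $Y$ be the union of the cubes of $\cQ_\mu$ in $B$. Let $\T_1,\T_2\subset\T$, where no tube of $\T_1$ is related to $B$, and put $g_j:=\sum_{T\in\T_j}f_{j,T}$. Then
\[
\int_Y|Eg_1Eg_2|^{q/2}\lessapprox(s_1s_2)^\kappa .
\]
\end{prop}

We sum this over blocks and classes and add \eqref{oneend}. The left side of \eqref{localest} is then
\[
\lesssim\big(C_\epsilon R^{\epsilon-\epsilon\delta}(\log R)^{4\kappa}+R^{C\delta}\big)(s_1s_2)^\kappa ,
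\]
where $C$ depends only on $n$ and the implied constant does not involve $C_\epsilon$. If $C\delta<\epsilon/2$ and $R$ is large, the induction closes.

\section{A proof of Theorem \ref{main}: the two-ends case}

In this section we prove Proposition \ref{twoends}. We may assume that $Y$ is not empty. Let $N:=\#\cQ_\mu$, and let $d(T)$ be the number of cubes of $\cQ_\mu$ that meet $T$. Define
\begin{equation}
l_j:=\frac{\rho N\mu_j}{s_j}.
\end{equation}
Counting incidences in two ways gives
\begin{equation}\label{count}
\sum_{T\in\T}w_j(T)d(T)=\sum_{Q\in\cQ_\mu}m_j(Q)\simeq N\mu_j=\frac{s_jl_j}\rho .
\end{equation}
So $l_j$ plays the role of the average length that a tube of $f_j$ spends in the cubes of $\cQ_\mu$. Since $d(T)\lessapprox\rho$, we have $R^{-20n}\le l_j\lessapprox R$. Summing Lemma \ref{energy} over the cubes gives the counterpart of the $L^2$ estimate in \cite{Oh}:
\begin{equation}\label{L2}
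\int_Y|Eg_2|^2\lesssim l_2s_2 .
\end{equation}

The interaction of the two families of tubes is measured by
\begin{equation}
J:=\sum_{Q\subset Y}m_1(Q,\T_1)\,m_2(Q,\T_2),\qquad J_*:=J+R^{-50n}s_1s_2 .
\end{equation}

\begin{lem}\label{key}
We have
\begin{align*}
\int_Y|Eg_1|^2|Eg_2|^{4/n}&\lessapprox s_1^{1-2/n}J_*^{2/n},\\
\int_Y|Eg_2|^2|Eg_1|^{4/n}&\lessapprox s_2^{1-2/n}J_*^{2/n}.
\end{align*}
\end{lem}

The proof is given in Section \ref{remaining}. Put $h:=(n-2)/2$. We combine the two estimates of the lemma with \eqref{L2} by H\"older's inequality, with the weights
\[
\beta_1:=\frac{n(h+\sigma)}{4\gamma h},\qquad\beta_2:=\frac{n(h-\sigma)}{4\gamma h},\qquad\beta_3:=\frac\sigma\gamma .
\]
These are nonnegative, their sum is $1$, and
\[
2\beta_1+\tfrac4n\beta_2=\tfrac4n\beta_1+2\beta_2+2\beta_3=\tfrac q2 .
\]
Since $h+\sigma=\gamma-1$, we obtain
\begin{equation}
\begin{split}
\Big(\int_Y|Eg_1Eg_2|^{q/2}\Big)^\gamma&\lessapprox s_1^{\frac{h+\sigma}2}s_2^{\frac{h-\sigma}2}J_*\,(l_2s_2)^\sigma\\
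&=(s_1s_2)^{\frac{\gamma-1}2}J_*\,l_2^\sigma .
\end{split}
\end{equation}
Now $\frac{\gamma-1}2+1-\frac\alpha2=\gamma\kappa$. The term $R^{-50n}s_1s_2$ in $J_*$ is harmless, because $s_j\lesssim1$ and $l_2\lessapprox R$. So Proposition \ref{twoends} follows from
\begin{equation}\label{goal}
J\lessapprox(s_1s_2)^{1-\alpha/2}\,l_2^{-\sigma}.
\end{equation}
We bound $J$ in two ways.

\subsection{Short tubes}
Only the first bound uses the assumption on $\T_1$.

\begin{lem}\label{short}
We have $J^2\lessapprox s_1s_2^2\,l_2\,\rho^{-(n-1)}$.
\end{lem}

\begin{proof}
We begin with a geometric fact. Fix a cube $Q$ and a tube $\widetilde T=T_{\tilde\theta,\tilde y}$ with $w_2(\widetilde T)>0$. Call a pair $(\widetilde Q,T)$ \emph{admissible} if the cube $\widetilde Q\in\cQ$ meets $\widetilde T$, if $\mathrm{dist}(Q,\widetilde Q)\ge r$, and if $T$ meets both $Q$ and $\widetilde Q$. We claim that
\begin{equation}\label{geometric}
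\sum_{(\widetilde Q,T)\text{ admissible}}w_1(T)\lessapprox\rho^{-(n-2)} .
\end{equation}

Consider an admissible pair with $T\in\T(\theta)$ and $w_1(T)>0$. The vectors $v:=(-\theta,1)$ and $\tilde v:=(-\tilde\theta,1)$ are null, and $\langle v,\tilde v\rangle=|\theta-\tilde\theta|^2/2\gtrsim1$ by separation. Let $z:=(\tilde y,0)-c_Q$, and let $u$ be the last coordinate of $c_{\widetilde Q}$. For some $t$ with $r\lesssim|t|\lesssim R$ we have
\[
z+u\tilde v=c_{\widetilde Q}-c_Q+O(R^{1/2+\delta})=tv+O(R^{1/2+\delta}).
\]
Pairing with $\tilde v$ shows that $|\langle z,\tilde v\rangle|\gtrsim r$. Pairing the vector with itself shows that
\[
\langle z,z\rangle+2u\langle z,\tilde v\rangle=O(R^{3/2+\delta}).
\]
Hence $u$ lies in an interval of length $O(R^{1/2+2\delta})$ that depends only on $Q$ and $\widetilde T$. So there are $\lessapprox1$ choices of $\widetilde Q$. Given $\widetilde Q$, the direction $\theta$ is determined up to $O(R^{1/2+\delta}/r)$, which leaves $\lessapprox1$ choices. Lemma \ref{wpd}(3) now gives \eqref{geometric}.

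Since $J\lesssim\mu_2\sum_{T\in\T_1}w_1(T)d_\mu(T,B)$, the Cauchy--Schwarz inequality gives
\[
J^2\lesssim s_1\sum_{T\in\T_1}w_1(T)\,\mu_2^2\,d_\mu(T,B)^2 .
\]
For $T\in\T_1$, the block $B_\mu(T)$ is at distance at least $r$ from $B$, and $d_\mu(T,B)\le d_\mu(T,B_\mu(T))$. Therefore
\[
\mu_2^2\,d_\mu(T,B)^2\le\sum m_2(Q)m_2(\widetilde Q),
\]
where the sum is over the cubes $Q,\widetilde Q\in\cQ_\mu$ that meet $T$ and are at distance at least $r$. Expand $m_2(\widetilde Q)$ as a sum over tubes $\widetilde T$, and sum over $(\widetilde Q,T)$ first. By \eqref{geometric} and \eqref{count},
\[
J^2\lessapprox s_1\,\rho^{-(n-2)}\sum_{Q\in\cQ_\mu}m_2(Q)\sum_{\widetilde T}w_2(\widetilde T)\lesssim s_1\,\rho^{-(n-2)}\,\frac{s_2l_2}\rho\,s_2 .\qedhere
\]
\end{proof}

\subsection{Long tubes}

\begin{lem}\label{long}
We have $J\lessapprox(s_1^{n-2}s_2)^{\frac1{n-1}}(\rho/l_2)^{n-3}$.
\end{lem}

\begin{proof}
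Project the cubes of $\cQ_\mu$ to $\R^{n-1}$ by $x\mapsto x'$, and let $V$ be the union of the images. Let $T\in\T(\theta)$. The cubes that meet $T$ have $\gtrsim R^{-\delta}d(T)$ distinct images. For every $\omega$ within $\rho^{-1}$ of $\theta$, these images lie in a tube parallel to $\omega$, of length $CR$ and radius $CR^{1/2+\delta}$.

We apply Theorem \ref{kakeya} to the indicator function of $(CR)^{-1}V$, with $d=n-1$ and $\eta=R^{-1/2+\delta}$. This set has measure $O(N\rho^{-(n-1)})$, and the maximal function is $\gtrapprox d(T)/\rho$ at the directions $\omega$ above. Hence
\[
\sum_{\theta\in\Lambda}\rho^{-(n-2)}\max_{T\in\T(\theta)}d(T)^{n-1}\lessapprox N .
\]
By Lemma \ref{wpd}(3), it follows that $\sum_Tw_j(T)d(T)^{n-1}\lessapprox N$. H\"older's inequality and \eqref{count} then give
\[
N\gtrapprox s_j(l_j/\rho)^{n-1},\qquad j=1,2 .
\]
The geometric mean of these two bounds, with weights $\frac1{n-1}$ and $\frac{n-2}{n-1}$, is
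\[
N\gtrapprox(s_1s_2^{n-2})^{\frac1{n-1}}\,\frac{l_1}\rho\Big(\frac{l_2}\rho\Big)^{n-2}.
\]
Insert this in $J\lesssim N\mu_1\mu_2=s_1s_2l_1l_2/(\rho^2N)$. The length $l_1$ cancels, and the lemma follows.
\end{proof}

\subsection{Combining the two bounds}
In case (I), we take the geometric mean of the bounds for $J$ in Lemmas \ref{short} and \ref{long}, with weights $\frac{2n-6}{3n-7}$ and $\frac{n-1}{3n-7}$. The powers of $\rho$ cancel. The exponent of $l_2$ is
\[
\frac{n-3}{3n-7}-\frac{(n-3)(n-1)}{3n-7}=-\sigma ,
\]
and both $s_1$ and $s_2$ have exponent $\frac{2n-5}{3n-7}=1-\frac\alpha2$. This is \eqref{goal}.

In case (II), Lemma \ref{short} alone gives
\[
J\,l_2^\sigma\lessapprox s_1^{1/2}s_2\,(l_2/R)^{\frac{n-1}4}\lessapprox(s_1s_2)^{1/2},
\]
which is again \eqref{goal}. This proves Proposition \ref{twoends}, given Lemma \ref{key}.

\section{A proof of Theorem \ref{main}: the remaining lemma}\label{remaining}

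We now prove Lemma \ref{key}. The assumption on $\T_1$ plays no role here, so by symmetry it suffices to prove the first estimate.

Let $\varphi$ be a Schwartz function on $\R$ with $|\varphi|\ge1$ on $[-2,2]$ and with $\widehat\varphi$ supported in $[-1,1]$. Put
\[
F_\theta(x):=\varphi(x_n/R)\sum_{T\in\T_1\cap\T(\theta)}Ef_{1,T}(x),\qquad F:=\sum_\theta F_\theta,\qquad G:=Eg_2 .
\]
We omit the directions with $F_\theta=0$. Then $|Eg_1|\le|F|$ on $Y$, the Fourier transform of $F_\theta$ is supported in $\Gamma(\theta,\rho^{-1})$, and $\sum_\theta\|F_\theta\|_2^2\lesssim Rs_1$.

The plank dual to $\Gamma(\omega,s)$ is the unit ball of the norm
\[
\|x\|_{\omega,s}:=|x'\cdot\omega+x_n|+s|x'-(x'\cdot\omega)\omega|+s^2|x'\cdot\omega-x_n| .
\]
Since $|x|\lesssim s^{-2}\|x\|_{\omega,s}$, a direct computation gives
\begin{equation}\label{norms}
\|x\|_{\tilde\omega,\tilde s}\lesssim\|x\|_{\omega,s}\qquad\text{if }|\tilde\omega-\omega|\lesssim s\text{ and }\tilde s\le s .
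\end{equation}
Let $L:=\lceil4/\delta\rceil$ and $K:=\rho^{1/L}$, so that $K^2\le R^{\delta/4}$. With $A:=1000n/\delta$ define
\[
W_\theta(x):=\rho^{-n}\big(1+K^{-2}\|x\|_{\theta,1/\rho}\big)^{-A},\qquad S_\theta:=|F_\theta|^2*W_\theta,\qquad S:=\sum_\theta S_\theta .
\]
Each $S_\theta$ is positive, and
\begin{equation}\label{slow}
|F_\theta(x)|^2\lesssim S_\theta(x)\le\big(1+K^{-2}\|x-z\|_{\theta,1/\rho}\big)^AS_\theta(z)
\end{equation}
for all $x,z$. The first inequality comes from the Fourier support of $F_\theta$ and the Cauchy--Schwarz inequality. The second comes from the triangle inequality for the norm.

Recall that $P=2n/(n-2)$. By H\"older's inequality,
\begin{equation}\label{holder}
\int_Y|F|^2|G|^{4/n}\le\Big(\int_{\R^n}|F|^PS^{1-P/2}\Big)^{1-2/n}\Big(\int_YS|G|^2\Big)^{2/n}.
\end{equation}
We estimate the two factors separately.

\subsection{The first factor}
The next lemma is the refined decoupling theorem of \cite{GIOW,Ha}, written with a weight. We include the proof of this form.

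\begin{lem}\label{refined}
We have $\int|F|^PS^{1-P/2}\lessapprox\sum_\theta\|F_\theta\|_2^2\lesssim Rs_1$.
\end{lem}

\begin{proof}
Let $\Lambda_0$ be a single point of $S^{n-2}$ and let $\Lambda_L:=\Lambda$. For $0<i<L$ let $\Lambda_i$ be a maximal $K^{-i}$-separated subset of $S^{n-2}$. Declare each point of $\Lambda_{i+1}$ a child of a nearest point of $\Lambda_i$. For $\tau\in\Lambda_i$, let $F_\tau$ and $S_\tau$ be the sums of $F_\theta$ and $S_\theta$ over the descendants $\theta\in\Lambda$ of $\tau$. These descendants lie within $O(K^{-i})$ of $\tau$. We omit $\tau$ if it has none, and otherwise set $I(\tau):=\int|F_\tau|^PS_\tau^{1-P/2}$.

By \eqref{slow}, $I(\theta)\lesssim\|F_\theta\|_2^2$ for $\theta\in\Lambda$. Since $L$ is a constant and $K^L=\rho$, it suffices to prove that
\begin{equation}\label{step}
I(\tau)\lesssim K^\delta\sum_{\tau'\text{ child of }\tau}I(\tau')\qquad\text{for }\tau\in\Lambda_i,\ i<L .
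\end{equation}

Let $s:=K^{-i}$. Tile $\R^n$ by translates $U$ of a box comparable to $\{\|x\|_{\tau,s}\le K^2\}$. Let $z_U$ be the center of $U$, and put $\Delta_U(x):=1+K^{-2}\|x-z_U\|_{\tau,s}$. By \eqref{norms} and \eqref{slow}, for every child $\tau'$,
\begin{equation}\label{compare}
\Delta_U(x)^{-A}S_{\tau'}(z_U)\lesssim S_{\tau'}(x)\lesssim\Delta_U(x)^AS_{\tau'}(z_U).
\end{equation}
Let $\psi_U$ be a Schwartz bump adapted to $U$, with $|\psi_U|\ge1$ on $U$ and with Fourier transform supported in the dual box centered at the origin. The sides of the dual box are $O(K^{-2})$ along the generator $(\tau,1)$, $O(sK^{-2})$ in the angular directions, and $O(s^2K^{-2})$ in the normal direction. So the Fourier transform of $\psi_UF_{\tau'}$ is supported in $\Gamma(\tau',s/K)$ if $C_0$ is large.

By \eqref{compare}, Theorem \ref{dec}, and H\"older's inequality with the weights $S_{\tau'}(z_U)$, whose sum is $S_\tau(z_U)$,
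\begin{align*}
\int_U|F_\tau|^PS_\tau^{1-P/2}&\lesssim K^\delta S_\tau(z_U)^{1-P/2}\Big(\sum_{\tau'}\|\psi_UF_{\tau'}\|_P^2\Big)^{P/2}\\
&\le K^\delta\sum_{\tau'}S_{\tau'}(z_U)^{1-P/2}\|\psi_UF_{\tau'}\|_P^P\\
&\lesssim K^\delta\sum_{\tau'}\int|F_{\tau'}|^PS_{\tau'}^{1-P/2}\,|\psi_U|^P\Delta_U^{A(P/2-1)} .
\end{align*}
Since $\sum_U|\psi_U|^P\Delta_U^{A(P/2-1)}\lesssim1$, summing over $U$ gives \eqref{step}.
\end{proof}

\subsection{The second factor}
On a cube $Q$, the function $S_\theta$ may be concentrated on thin slabs. Separation prevents $G$ from concentrating on these slabs.

\begin{lem}\label{trace}
For every $Q\in\cQ$,
\[
\int_QS|G|^2\lessapprox\rho^{2-n}\prod_{j=1}^2\big(m_j(Q,\T_j)+R^{-100n}s_j\big).
\]
\end{lem}

\begin{proof}
Fix $\theta$ with $F_\theta\ne0$. Let $\nu:=(\theta,1)/\sqrt2$ and $\Pi_t:=\{x:x\cdot\nu=t\}$. The Fourier transform of $\psi_QG$ is supported within $O(\rho^{-1})$ of the part of the cone above $\mathrm{supp}(g_2)$. On that set $|\langle\zeta,\zeta\rangle|\lesssim\rho^{-1}$, and $|\langle\zeta,\nu\rangle|\gtrsim1$ by separation. Since $\nu$ is null,
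\[
\langle\zeta+u\nu,\zeta+u\nu\rangle=\langle\zeta,\zeta\rangle+2u\langle\zeta,\nu\rangle .
\]
So every line parallel to $\nu$ meets the Fourier support in a set of length $O(\rho^{-1})$. By Plancherel's theorem on $\Pi_t$, the Cauchy--Schwarz inequality along these lines, and Lemma \ref{energy},
\begin{equation}\label{hyperplane}
\int_{\Pi_t}|\psi_QG|^2\lesssim\rho^{-1}\|\psi_QG\|_2^2\lesssim m_2(Q,\T_2)+R^{-100n}s_2 .
\end{equation}

Let $Q^*:=B(c_Q,n\rho)$. Any two points $x,z\in\Pi_t\cap Q^*$ satisfy $\|x-z\|_{\theta,1/\rho}\lesssim1$. By \eqref{slow}, therefore,
\[
\sup_{\Pi_t\cap Q}S_\theta\lesssim\rho^{1-n}\int_{\Pi_t\cap Q^*}S_\theta .
\]
Combining this with \eqref{hyperplane} and integrating in $t$, we get
\begin{equation}\label{almost}
\int_QS_\theta|G|^2\lesssim\rho^{1-n}\Big(\int_{Q^*}S_\theta\Big)\big(m_2(Q,\T_2)+R^{-100n}s_2\big).
\end{equation}

It remains to bound $\int_{Q^*}S_\theta$. Split $F_\theta=F_\theta'+F_\theta''$, where $F_\theta'$ is formed by the tubes that meet $Q$. Since $\int_{Q^*}W_\theta(z-x)\,dz\lesssim K^2/\rho$ for every $x$,
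\[
\int_{Q^*}|F_\theta'|^2*W_\theta\lesssim\frac{K^2}\rho\|F_\theta'\|_2^2\lesssim K^2\rho\,m_1(Q,\T_1\cap\T(\theta)).
\]
For $F_\theta''$, let $z\in Q^*$. If $\|x-z\|_{\theta,1/\rho}>R^{\delta/2}$, then $W_\theta(z-x)\le R^{-250n}$. Otherwise $|x_n|\lesssim R^{1+\delta/2}$ and $|(x-z)'+(x-z)_n\theta|\lesssim R^{1/2+\delta/2}$, so $|F_\theta''(x)|\le\RD(R)s_1^{1/2}$ by Lemma \ref{wpd}(4). Hence $\int_{Q^*}|F_\theta''|^2*W_\theta\lesssim R^{-200n}s_1$. Summing \eqref{almost} over $\theta$ proves the lemma.
\end{proof}

We sum Lemma \ref{trace} over the cubes in $Y$. Since $m_j(Q,\T_j)\lesssim s_j$, this gives $\int_YS|G|^2\lessapprox\rho^{2-n}J_*$. By \eqref{holder} and Lemma \ref{refined},
\[
\int_Y|Eg_1|^2|Eg_2|^{4/n}\lessapprox(Rs_1)^{1-2/n}(\rho^{2-n}J_*)^{2/n}=s_1^{1-2/n}J_*^{2/n}.
\]
This proves Lemma \ref{key}, and with it Theorems \ref{main} and \ref{classical}.

\section{A proof of Theorem \ref{necessary}}

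The middle condition in \eqref{nec} comes from the example of \cite{TVV}. Write $\xi=(\xi_1,\xi'')$, and let $f_1,f_2$ be the indicator functions of the boxes $|\xi_1\mp\frac32|\le\eta^2$, $|\xi''|\le\eta$. Both extensions are $\gtrsim\eta^n$ in modulus on the box $|x_1|,|x_n|\le c\eta^{-2}$, $|x''|\le c\eta^{-1}$, for a small $c$. So $\eta^{n-(n+2)/q}\lesssim\eta^{n/p}$, and we let $\eta\to0$.

The other two conditions are the cases $k=n-1$ and $k=2$ of
\begin{equation}\label{family}
\frac{n+k}q+\frac{n-1-k}p\le n-\frac32,\qquad2\le k\le n-1 .
\end{equation}
To prove \eqref{family}, regard $\R^k$ as a coordinate subspace of $\R^{n-1}$ and consider the hyperboloid
\[
\mathcal H:=\{(u,t)\in\R^k\times\R:|u|^2-t^2=1\}.
\]
Let $O$ be the rotation of $\R^k$ with $Oe_1=e_2$ and $Oe_2=-e_1$ that fixes the other basis vectors. For $a$ in a small neighborhood $\mathcal A$ of $e_1$ in $S^{k-1}$, let $\omega(a)$ be the unit vector in the direction of $Oa-(Oa\cdot a)a$. Then $\omega(a)\perp a$. The function $Oa\cdot a$ vanishes to second order at $e_1$, so $\omega$ is bi-Lipschitz on $\mathcal A$. Both maps
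\[
(a,t)\mapsto(a\pm t\omega(a),t),\qquad a\in\mathcal A,\ |t|<1,
\]
take values in $\mathcal H$ and are local diffeomorphisms at $(e_1,0)$. Their images therefore contain a common neighborhood $\mathcal V$ of $(e_1,0)$ in $\mathcal H$. Let $X$ be the $\rho$-neighborhood in $\R^n$ of the dilate $R\mathcal V$. Then $|X|\gtrsim R^{(n+k)/2}$.

Let $a$ and $\lambda$ run over maximal $\rho^{-1}$-separated subsets of $\mathcal A$ and of $[5/4,7/4]$. For a small constant $c_1$ put
\[
f^\pm_{a,\lambda}(\xi):=e(-Ra\cdot\xi)\,\mathbf 1_{B(\mp\lambda\omega(a),\,c_1/\rho)}(\xi).
\]
For each sign these functions have disjoint supports. By Taylor expansion of the phase, $|Ef^\pm_{a,\lambda}|\gtrsim\rho^{-(n-1)}$ on the set
\[
|x_n|\le2R,\qquad|x'-Ra\mp x_n\omega(a)|\le\rho/(100c_1).
\]
If $c_1$ is small, then for each sign every point of $X$ lies in this set for some $a$, and hence for $\simeq\rho$ pairs $(a,\lambda)$.

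Let $f_1$ and $f_2$ be the sums of the $f^+_{a,\lambda}$ and of the $f^-_{a,\lambda}$, with independent random signs. They are separated, and $\|f_j\|_p\lesssim\rho^{-(n-1-k)/p}$. By Khintchine's inequality, at every point of $X$ the expectation of $|Ef_1Ef_2|^{q/2}$ is $\gtrsim(\rho\cdot\rho^{-2(n-1)})^{q/2}$. So \eqref{bilinear} implies
\[
\rho^{\frac{n+k}q}\,\rho^{\frac32-n}\lesssim\rho^{-\frac{n-1-k}p}.
\]
Letting $R\to\infty$ gives \eqref{family}. \qed

\end{document}
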